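\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Gk}{G^{(k)}}
\newcommand{\ee}{\mathrm{e}}

\title{Cores are born Hamiltonian: a proof by counting pivotal edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_k$ be the first time at which the random graph process $\{G_t\}$ has a nonempty $k$-core. Krivelevich, Lubetzky and Sudakov proved that for every fixed $k\geq 15$, with high probability the $k$-core of $G_t$ is Hamiltonian for all $t\geq\tau_k$. We give a short proof of this theorem. It uses no matchings, factors or sprinkling, and treats all edge densities at once. Apart from one first moment estimate, it rests on a single identity, obtained by switching one edge on and off. The only result on cores that we quote is the classical one giving the time of birth and the initial size.
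\end{abstract}

\section{Introduction}\label{sec:intro}

The random graph process $\{G_t\}$ starts from $n$ isolated vertices and adds the $\binom n2$ possible edges in a uniformly random order. Building on the rotation technique of P\'osa~\cite{Posa}, Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$; we abbreviate this to w.h.p.} it becomes Hamiltonian as soon as its minimum degree reaches $2$. This takes about $\frac12 n\log n$ steps. Much earlier, one can look for a Hamilton cycle in the \emph{$k$-core} $\Gk_t$, the largest subgraph of $G_t$ with minimum degree at least $k$. For fixed $k\geq3$, Pittel, Spencer and Wormald~\cite{PSW} showed that the time
\[
\tau_k=\min\{t:\Gk_t\neq\emptyset\}
\]
is linear in $n$, and determined the size of the newborn core, which is linear as well.

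Bollob\'as, Cooper, Fenner and Frieze~\cite{BCFF} proved that the $k$-core is w.h.p.\ Hamiltonian once the average degree is about $2k^3$, whereas it is born at average degree about $k$. Krivelevich, Lubetzky and Sudakov~\cite{KLS} closed this gap for $k\geq15$. They cover the core by few cycles, using two near-perfect matchings obtained from Tutte's condition, and merge the cycles by sprinkling edges while conditioning on the future core. A second argument maintains Hamiltonicity as the core grows. Montgomery~\cite{Mon} found a different proof, which also gives resilience but needs a larger $k$. Anastos~\cite{Ana} extended the result to $k\geq4$. His proof also converts a near-spanning structure into a Hamilton cycle by sprinkling, and obtains that structure from the analysis of a greedy algorithm in random graphs of given minimum degree.

\medskip
\noindent\textbf{Main result.} We give a short proof of the main theorem of~\cite{KLS}.

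\begin{maintheorem}\label{thm-main}
For every fixed $k\geq15$, w.h.p.\ the graphs $\Gk_t$ with $t\geq\tau_k$ are all Hamiltonian.
\end{maintheorem}

The idea is as follows. Consider a non-Hamiltonian core of $\cG(n,p)$ with $N$ vertices, and let $h$ be the number of edges it needs in order to become Hamiltonian. Call a pair of vertices \emph{pivotal} if switching it between edge and non-edge changes $h$. Fewer than $N$ \emph{edges} are pivotal, since they all lie on a single spanning path. But whether a pair is pivotal does not depend on whether it is an edge, so $b$ pivotal pairs ought to contain about $pb$ edges. Non-Hamiltonicity should therefore be very unlikely if it forces $pb$ to be well above $N$. Claim~\ref{clm-pivotal} makes this precise.

We only assume that $pN\geq15$, and the usual combination of expansion and rotations then yields too few pivotal pairs. So we apply the same principle twice. Expansion shows that rotations reach at least $N/7$ endpoints. The first application, to the number of endpoints, raises this to $N/2$. That gives $N^2/8$ pivotal pairs for $h$, which is enough for the second application.

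Several ingredients come from earlier work. Playing the few edges of a longest path against the many pairs that would lengthen it is the idea of the colouring argument of Fenner and Frieze~\cite{FF}; we use a one-edge version, in the spirit of Russo's formula~\cite{Russo}. Conditioning on the vertex set of the core, and varying only edges that cannot affect this set, is central to~\cite{KLS}. Rotating spanning paths that may contain non-edges appears in~\cite{Ana}. Using the randomness of the graph to get more than half of the vertices as endpoints is a feature of the resilience proofs of Lee and Sudakov~\cite{LS} and Montgomery~\cite{Mon}, and the count in Claim~\ref{clm-fan}(ii) is similar to one in~\cite{Mon}. Claim~\ref{clm-fan}(iii) is P\'osa's lemma~\cite{Posa}, which we reprove in the form we need.

\medskip
\noindent\textbf{Organization and notation.} Section~\ref{sec:ham} proves Theorem~\ref{thm-main} assuming two routine estimates, Lemmas~\ref{lem-birth} and~\ref{lem-expansion}. These are verified in Section~\ref{sec:cores}, and Section~\ref{sec:open} lists open problems.

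Throughout, $k\geq15$ is fixed, $n$ is large, and implicit constants depend only on $k$. We identify a graph with its edge set and write $\delta(H)$ for its minimum degree. For a pair of vertices $e$, the graphs $H+e$ and $H-e$ agree with $H$ outside $e$ and have $e$ present and absent, respectively; one of them is $H$ itself. The \emph{external neighbors} of a set $S$ are the vertices outside $S$ with a neighbor in $S$.

\section{Hamiltonicity from the hitting time onwards}\label{sec:ham}

We deduce Theorem~\ref{thm-main} from a statement about the binomial random graph that holds at every density.

\begin{theorem}\label{thm-gnp}
Let $0<p<1$, and let $N$ be an integer such that
\begin{equation}\label{eq-range}
\tfrac34 n\leq N\leq n\qquad\text{and}\qquad pN\geq15\,.
\end{equation}
For $G\sim\cG(n,p)$, the probability that $\Gk$ has exactly $N$ vertices and is not Hamiltonian is $O(n^{-12})$.
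\end{theorem}

The following consequence of~\cite{PSW} says that the core satisfies~\eqref{eq-range} when it is born.

\begin{lemma}\label{lem-birth}
W.h.p., \eqref{eq-range} holds for $p=\tau_k/\binom n2$ and $N=|V(\Gk_{\tau_k})|$.
\end{lemma}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-main}}}]
The last graph of the process is complete, so we may assume that $0<t<\binom n2$. Put $p_t=t/\binom n2$. Both $p_t$ and $|V(\Gk_t)|$ are nondecreasing in $t$, so by Lemma~\ref{lem-birth} w.h.p.\ they satisfy~\eqref{eq-range} for all $t\geq\tau_k$.

Fix $t$ and $N$ such that $(p_t,N)$ satisfies~\eqref{eq-range}. The graph $G_t$ is distributed as $\cG(n,p_t)$ conditioned on having $t$ edges. This is the most likely number of edges, so it has probability at least $n^{-2}$. By Theorem~\ref{thm-gnp}, the probability that $\Gk_t$ has $N$ vertices and is not Hamiltonian is $O(n^{-10})$. A union bound over the at most $n^3$ choices of $(t,N)$ completes the proof.
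\end{proof}

Call a graph on $N$ vertices an \emph{expander} if every nonempty set $S$ of at most $N/7$ vertices has more than $2|S|$ external neighbors.

\begin{lemma}\label{lem-expansion}
In the setting of Theorem~\ref{thm-gnp}, the probability that $\Gk$ has exactly $N$ vertices and is not an expander is $O(n^{-12})$.
\end{lemma}

The rest of this section proves Theorem~\ref{thm-gnp}.

\subsection{Switching one edge}

Fix a set $U$ of $N$ vertices. The core of $G$ has vertex set $U$ if and only if $\delta(G[U])\geq k$ and there is no nonempty set $W$, disjoint from $U$, all of whose vertices have at least $k$ neighbors in $U\cup W$. The second condition does not involve the pairs inside $U$. Hence, given $V(\Gk)=U$, the core $K=G[U]$ is a binomial random graph on $U$ conditioned only on $\delta(K)\geq k$.

For the rest of this section, $\P$ denotes this conditional probability, and all graphs and pairs are on $U$. For every pair $e$ and every family $\cF$ of graphs with minimum degree at least $k$,
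\begin{equation}\label{eq-switch}
\P(e\in K,\ K-e\in\cF)=p\,\P(K-e\in\cF)\,.
\end{equation}
Indeed, if $H\in\cF$ does not contain $e$, then $H$ and $H+e$ are both possible values of $K$, and their probabilities are in the ratio $(1-p):p$.

Call an edge \emph{free} if both of its ends have degree greater than $k$, and let $Z=Z(K)$ be the number of free edges.

\begin{claim}\label{clm-free}
$\P(Z\leq0.49\,pN^2)\leq\ee^{-\Omega(n)}$.
\end{claim}

\begin{proof}
Let $j\geq0$ and $d=2k+1$, and take $\cF=\{H:\delta(H)\geq k,\ Z(H)\leq j\}$. If $e\in K$ and $K-e\in\cF$, then $e$ is free in $K$. Moreover $Z(K)\leq j+d$, since adding $e$ can free only $e$ itself and the edges at those ends of $e$ that had degree $k$. On the other hand, if $Z(K)\leq j$ then $K-e\in\cF$ for every pair $e$ except the non-free edges of $K$, and there are at most $kN$ of those. Summing~\eqref{eq-switch} over all pairs thus gives
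\[
(j+d)\,\P(Z\leq j+d)\geq p\Big(\tbinom N2-kN\Big)\P(Z\leq j)\,.
\]
So for large $n$ we have $\P(Z\leq j)\leq0.995\,\P(Z\leq j+d)$ whenever $j+d\leq0.495\,pN^2$. Starting from $j=0.49\,pN^2$, we can apply this $\lfloor0.005\,pN^2/d\rfloor=\Omega(n)$ times.
\end{proof}

Let $f$ be any function on graphs. A pair $e$ is \emph{pivotal for $f$} if $f(K+e)\neq f(K-e)$.

\begin{claim}\label{clm-pivotal}
Let $A$ be an event of the form $\{f(K)\in I\}$, and suppose that whenever $A$ holds, at most $\frac32N$ edges of $K$ are pivotal for $f$. Let $B$ be the event that fewer than $N^2/9$ pairs are pivotal for $f$. Then
\[
\P(A)\leq100\,\P(A\cap B)+\ee^{-\Omega(n)}\,.
\]
\end{claim}

\begin{proof}
For each pair $e$, apply~\eqref{eq-switch} to $\cF_e=\{H:\delta(H)\geq k,\ f(H)=f(H+e)\in I\}$. We have $K-e\in\cF_e$ exactly when $A$ holds, $e$ is not pivotal, and $\delta(K-e)\geq k$. Now sum over $e$.

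On the left we count the free non-pivotal edges, on the event $A$. There are at least $Z-\frac32N\geq Z-0.1\,pN^2$ of them, by~\eqref{eq-range}. On the right we count only non-pivotal pairs, again on the event $A$. There are at most $\frac12N^2$ of them, and at most $(\frac12-\frac19)N^2=\frac7{18}N^2$ unless $B$ holds. Using Claim~\ref{clm-free} and dividing by $pN^2$, we get
\[
0.39\big(\P(A)-\ee^{-\Omega(n)}\big)\leq\tfrac7{18}\,\P(A)+\tfrac19\,\P(A\cap B)\,.
\]
The claim follows, since $0.39-\frac7{18}=\frac1{900}$.
\end{proof}

\subsection{Rotations}

Let $h(H)$ be the least number of edges whose addition makes a graph $H$ Hamiltonian. A \emph{route} is a Hamilton path of the complete graph on $U$, and its \emph{gaps} are its pairs that are not edges of $H$. Closing a route into a cycle shows that it has at least $h(H)-1$ gaps. We call it \emph{optimal} if it has exactly this many. If $h(H)\geq1$ then optimal routes exist: take a spanning cycle with $h(H)$ gaps and remove one of them.

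A \emph{rotation} turns a route $(v,\ldots,w,x,\ldots,u)$, where $x\neq u$, into $(v,\ldots,w,u,\ldots,x)$. It removes the pair $wx$ and inserts the pair $wu$. A \emph{fan at $v$} is a sequence $P_1,\ldots,P_s$ of optimal routes that start at $v$ and have distinct last vertices, such that each $P_i$ with $i>1$ is a rotation of an earlier one. Let $r_v(H)$ be the largest size $s$ of a fan at $v$, with $r_v(H)=0$ if there is none, and put
\[
f_v(H)=\big(h(H),\,r_v(H)\big)\,.
\]

\begin{claim}\label{clm-fan}
Suppose that $s=r_v(K)\geq1$, and let $S$ be the set of last vertices of a fan $P_1,\ldots,P_s$ at $v$. Then
\begin{enumerate}
\item[(i)] at most $N+s$ edges of $K$ are pivotal for $f_v$;
\item[(ii)] at least $s(N-s-1)-\binom s2$ pairs are pivotal for $f_v$;
\item[(iii)] $S$ has at most $2s$ external neighbors in $K$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The routes of the fan contain at most $N+s$ pairs in total. Let $e$ be an edge of $K$ on none of them. Deleting $e$ cannot lower $h$, and it creates no gap in $P_1$, so $h(K-e)=h(K)$. Therefore our fan is still a fan in $K-e$, and every fan in $K-e$ is a fan in $K$. Thus $f_v(K-e)=f_v(K)$.

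(ii) For $u\in S$, let $P(u)$ be the route of the fan that ends at $u$. Take $x\notin S\cup\{v\}$, and let $w$ be the predecessor of $x$ on $P(u)$. Rotating $P(u)$ gives a route that ends at $x$ and has at most $h(K)-1$ gaps in $K+uw$. So either $h(K+uw)<h(K)$, or this route extends our fan to a larger fan in $K+uw$. In both cases
\begin{equation}\label{eq-changes}
f_v(K+uw)\neq f_v(K)\,.
\end{equation}
In particular, $uw$ is a pivotal non-edge. We obtain $s(N-s-1)$ distinct ordered pairs $(u,w)$ in this way, and an unordered pair can arise twice only if it lies inside $S$.

(iii) It suffices to show that every external neighbor $w$ of $S$ is next to a vertex of $S$ on $P_1$. Let $uw\in K$ with $u\in S$. The successor of $w$ on $P(u)$ lies in $S$, since otherwise~\eqref{eq-changes} would apply to the edge $uw$. Now suppose that $w$ is not next to $S$ on $P_1$. Every rotation in the fan removes a pair that meets $S$, so the pairs of $P_1$ at $w$ are never removed. The vertex $w$ lies in the same number of pairs of every route of the fan (one if $w=v$, and two otherwise). Hence it has the same neighbors on $P(u)$ as on $P_1$, a contradiction.
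\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-gnp}}}]
First fix $v\in U$, and apply Claim~\ref{clm-pivotal} to the function $f_v$ and the event
\[
A_v=\{N/7\leq r_v(K)\leq N/2\}\,.
\]
On $A_v$, at most $\frac32N$ edges are pivotal, by Claim~\ref{clm-fan}(i). The concave function $s(N-\frac32s)$ equals $\frac{11}{98}N^2$ at $s=N/7$ and $\frac18N^2$ at $s=N/2$. So by Claim~\ref{clm-fan}(ii), on $A_v$ at least $\frac{11}{98}N^2-N\geq\frac19N^2$ pairs are pivotal. Thus $A_v\cap B$ is empty, and $\P(A_v)\leq\ee^{-\Omega(n)}$.

Next apply Claim~\ref{clm-pivotal} to the function $h$ and the event $A=\{h(K)\geq1\}$. On $A$, every pivotal edge lies on any given optimal route, so there are fewer than $N$ such edges. Suppose that $A$ holds, that $K$ is an expander, and that none of the events $A_v$ holds. If $v$ is an end of an optimal route, then $r_v(K)>N/7$ by Claim~\ref{clm-fan}(iii), and hence $r_v(K)>N/2$. So $v$ is joined by optimal routes to more than $N/2$ vertices, and the same then holds for each of these vertices. Consequently, more than $N^2/8$ pairs are the two ends of an optimal route. Adding any such pair to $K$ lowers $h$, so $B$ fails. We conclude that
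\begin{align*}
\P(K\text{ is not Hamiltonian})&\leq100\Big(\P(K\text{ is not an expander})+\sum_{v\in U}\P(A_v)\Big)+\ee^{-\Omega(n)}\\
&\leq100\,\P(K\text{ is not an expander})+\ee^{-\Omega(n)}\,.
\end{align*}
Multiply by the probability that $V(\Gk)=U$, sum over all sets $U$ of size $N$, and apply Lemma~\ref{lem-expansion}.
\end{proof}

\section{Expansion and size of cores}\label{sec:cores}

\subsection{Expansion at every density}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem-expansion}}}]
Suppose that the core has $N$ vertices and is not an expander. Then it contains disjoint sets $S$ and $T$, of sizes $s$ and $2s$ with $1\leq s\leq N/7$, such that all external neighbors of $S$ in the core lie in $T$. Since the minimum degree is at least $15$, we have $s\geq6$, and the following event $D$ holds: at least $7s$ edges of $G$ lie inside $S\cup T$ and meet $S$.

Fix $S$ and $T$. At most $\frac52s^2$ pairs are relevant to $D$, so
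\[
\P(D)\leq\Big(\frac{\ee\cdot\frac52s^2p}{7s}\Big)^{7s}\leq(ps)^{7s}\,.
\]
For a set $U\supset S\cup T$ of size $N$, let $\cE_U$ be the family of graphs that satisfy $D$ and whose core has vertex set $U$. Let $L$ consist of the $s(N-3s)$ pairs between $S$ and $U\setminus(S\cup T)$. The family $\cE_U$ is closed under adding edges inside $U$, so
\[
\P(G\in\cE_U,\ G\cap L=\emptyset)=(1-p)^{|L|}\,\P(G\setminus L\in\cE_U)\leq\ee^{-ps(N-3s)}\,\P(G\in\cE_U)\,.
\]
The families $\cE_U$ are disjoint, so their probabilities add up to at most $\P(D)$. Summing also over the at most $(\ee n/s)^s(\ee n/2s)^{2s}$ choices of $S$ and $T$, we bound the probability in the lemma by
\[
\sum_{6\leq s\leq N/7}g(s)^s\,,\qquad\text{where}\qquad g(s)=\frac{\ee^3}4\Big(\frac ns\Big)^3\min\{1,ps\}^7\,\ee^{-p(N-3s)}\,.
\]
The function $g$ is increasing: it is proportional to $s^4\ee^{3ps}$ for $ps\leq1$, and to $(\ee^{ps}/s)^3$ for $ps\geq1$. Hence, by~\eqref{eq-range},
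\[
g(s)\leq g(N/7)\leq\frac{\ee^3}4\Big(\frac{28}3\Big)^3\ee^{-60/7}<0.8\,,
\]
and the terms with $s>\sqrt n$ contribute $O(0.8^{\sqrt n})$. For $s\leq\sqrt n$, we use $N-3s\geq\frac37n$ to get
\[
g(s)\leq\frac{\ee^3}4\Big(\frac sn\Big)^4(pn)^7\ee^{-3pn/7}=O(n^{-2})\,.
\]
As $s\geq6$, these terms contribute $O(n^{-12})$.
\end{proof}

\subsection{The size of the newborn core}

Write $q_j(\mu)=\ee^{-\mu}\mu^j/j!$ and $\psi_j(\mu)=\sum_{i\geq j}q_i(\mu)$. We quote the following result; see also~\cite[Theorem~1.4 and Remark~1.6]{JL}.

\begin{theorem}[Pittel, Spencer and Wormald~\cite{PSW}]\label{thm-psw}
Fix $k\geq3$. Let $c_k$ be the minimum of $\mu/\psi_{k-1}(\mu)$ over $\mu>0$, and let $\mu_k$ be the point where it is attained. Then $2\tau_k/n\to c_k$ and $|V(\Gk_{\tau_k})|/n\to\psi_k(\mu_k)$ in probability.
\end{theorem}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem-birth}}}]
By Theorem~\ref{thm-psw}, it suffices to check that $c_k\psi_k(\mu_k)>15$ and $\psi_k(\mu_k)>\frac34$. At $\mu=\mu_k$ the derivative of $\mu/\psi_{k-1}(\mu)$ vanishes, so $\psi_{k-1}=\mu q_{k-2}=(k-1)q_{k-1}$ there. Hence
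\begin{equation}\label{eq-stationary}
\psi_k(\mu_k)=(k-2)\,q_{k-1}(\mu_k)\qquad\text{and}\qquad c_k\psi_k(\mu_k)=\frac{k-2}{k-1}\,\mu_k\,.
\end{equation}
Comparing terms shows that $\psi_k/q_{k-1}$ increases with $\mu$, while $(1-\psi_k)/q_{k-1}$ decreases. We estimate both ratios at $\mu=k+2$. At this point, Stirling's formula gives
\[
(k+4)\,q_{k-1}=(k+4)\,\frac{k(k+1)}{(k+2)^2}\,q_{k+2}\geq\frac{k(k+1)}{(k+2)^2}\cdot\frac{0.99\,(k+4)}{\sqrt{2\pi(k+2)}}>\frac32\,,
\]
because the last two fractions increase with $k$ and their product exceeds $1.51$ at $k=15$. Also, a Poisson variable with integer mean is below its mean with probability at most $\frac12$, so $1-\psi_k\leq\frac12-q_k-q_{k+1}\leq\frac12-2q_{k-1}$. Thus, at $\mu=k+2$,
\[
\frac{\psi_k}{q_{k-1}}<\frac{2(k+4)}3<k-2\qquad\text{and}\qquad\frac{1-\psi_k}{q_{k-1}}<\frac{k+4}3-2=\frac{k-2}3\,.
\]
By~\eqref{eq-stationary}, the first inequality gives $\mu_k>k+2$, and so $c_k\psi_k(\mu_k)>(k^2-4)/(k-1)>15$. The second inequality then holds at $\mu_k$ as well, where it reads $1-\psi_k(\mu_k)<\frac13\psi_k(\mu_k)$.
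\end{proof}

\section{Open problems}\label{sec:open}

Our argument needs $pN$ to be fairly large, so that the expected number of edges among the pivotal pairs exceeds the length of a route. It would be interesting to have an equally short proof for the range $4\leq k\leq14$, which is covered by~\cite{Ana}. To our knowledge the case $k=3$ is still open; see~\cite{Frieze}.

Both~\cite{KLS} and~\cite{Ana} also prove results on packing edge-disjoint Hamilton cycles in the core, which we have not addressed. Each additional cycle brings up to $N$ more pivotal edges, and we do not know whether this method can approach the $\lfloor(k-1)/2\rfloor$ cycles conjectured in~\cite{BCFF}.

\end{document}
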